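# Mimicking self-similar martingales with continuous Markov martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when every self-similar martingale in $\mathbb R^d$ with given marginals is a limit of continuous self-similar Markov martingales with exactly those marginals. This happens if and only if the marginal at time 1 has no atoms and its support satisfies a connectedness condition. The condition holds for every convex support, and on the line it says that the support is an interval. If only Markov martingales are to be approximated, the condition on the support alone is necessary and sufficient. No moment beyond the first is assumed. We deduce that every fake Brownian motion, self-similar or not, is a limit of continuous Markov ones. A final example shows that self-similarity of the marginals cannot be dropped.

## 1. Introduction

A martingale *mimics* another if the two have the same marginals, that is, the same law at each fixed time. Kellerer [10] proved that every real martingale has a Markov mimic. Explicit constructions, many of them self-similar, were given by Madan and Yor [13], Hamza and Klebaner [5], Hirsch *et al.* [6] and Hobson [9]. Continuous non-Markov mimics were found by Albin [1], Oleszkiewicz [15] and Hobson [8].

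Our starting point is the theorem of Fan, Hamza and Klebaner [4]. From a real self-similar Markov martingale, they obtain a family of self-similar Markov mimics indexed by subordinators. The original process has to be Markov, and subordination introduces jumps.

Continuous Markov mimics are harder to find. Lowther [12] proved that weakly continuous martingale marginals on $\mathbb R$ with interval supports are matched by exactly one continuous *strong* Markov martingale. Beiglböck, Lowther, Pammer and Schachermayer [2] gave two constructions of a continuous Markov mimic of Brownian motion other than Brownian motion itself, the second based on Lowther's theorem. That theorem, applied to mutually singular centred parts of the Gaussian law, also gives self-similar examples, so we claim no novelty for the existence of one such process. In $\mathbb R^d$, Hirsch and Roynette [7] construct martingales with given marginals but without the Markov property. Pammer, Robinson and Schachermayer [16] obtain continuous strong Markov martingales after Gaussian smoothing of the marginals.

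In this paper we show that continuous self-similar Markov mimics are *dense*, in any dimension and without smoothing, and we find the exact conditions for this (Theorems 2.1 and 3.1). In financial terms, call prices determine the marginals of a model. Under our conditions, requiring a calibrated model to be continuous and Markov does not narrow the price bounds of any bounded continuous payoff depending on finitely many dates.

All processes are càdlàg, and limits of processes are taken in finite-dimensional distributions. As in [4], $X$ is Markov if $\mathbb E[g(X_t)|\mathcal F_s]=\mathbb E[g(X_t)|X_s]$ for $s\le t$ and bounded measurable $g$, where $\mathcal F$ is the natural filtration. It is $\kappa$-self-similar, $\kappa>0$, if $(X_{ct})_{t\ge0}\overset d=(c^\kappa X_t)_{t\ge0}$ for all $c>0$.

Fix a non-zero $\kappa$-self-similar martingale $Z$ in $\mathbb R^d$. Let $\mu$ be the law of $Z_1$ and $S$ its support. Then $\mu$ is centred, and we may assume that $S$ affinely spans $\mathbb R^d$. We call $S$ *admissible* if

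* **(S1)** $\theta S\subset S$ for all $\theta\in[0,1]$;
* **(S2)** whenever $x\in S$ lies in the convex hull of a finite set $F\subset S$, there is a continuous $S$-valued martingale $(M_r)_{0\le r\le1}$ with $M_0=x$ and $M_1\in F$.

A convex support is admissible: it contains $0$, and for $M$ we can take the conditional expectations of an $F$-valued variable with mean $x$ in a Brownian filtration. For $d=1$, admissibility means that $S$ is an interval.

We work with the Lamperti transform [11], $Y_u=e^{-u}X_{e^{u/\kappa}}$, $u\in\mathbb R$. A process $X$ with $X_0=0$ is a martingale with the marginals of $Z$ if and only if
$$Y_u\sim\mu,\qquad \mathbb E[Y_{u+h}|\mathcal F_u]=e^{-h}Y_u\qquad(u\in\mathbb R,\ h\ge0).\tag{1.1}$$
In that case $X_t\to0$ almost surely as $t\downarrow0$, by backward martingale convergence. The transform preserves continuity and the Markov property, and $X$ is $\kappa$-self-similar exactly when $Y$ is stationary.

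Let $\mathcal M$ be the set of laws of stationary processes satisfying (1.1). It is convex, compact and metrisable (Lemma A.1). Let $\mathcal N$ be the closure of the set of Markov laws in $\mathcal M$.

Section 2 constructs the mimics. Section 3 gives a further property of them and proves that our conditions are necessary. Section 4 contains examples and an extension.

## 2. Mimicking scheme

We first build Markov jump processes in $\mathcal M$ that approximate a given law. Next we make their jumps small, and finally we remove the jumps by a category argument.

Write $\bar\pi$ for the mean of a law $\pi$, and $\bar K(x)$ for the mean of $K(x,\cdot)$. The *$(\lambda,K)$-process* waits at $x$ for an exponential time of rate $\lambda(x)$ and then moves according to the kernel $K$.

**Lemma 2.1.** *Let $\pi$ be a probability measure equivalent to $\mu$ with finite first moment. Let $\Lambda>0$ and $\lambda=\Lambda\,d\pi/d\mu$. If*
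$$\pi K=\pi\qquad\text{and}\qquad\bar K(x)=x-x/\lambda(x)\quad\mu\text{-a.e.},\tag{2.1}$$
*then the $(\lambda,K)$-process started from $\mu$ is stationary and defines a Markov law in $\mathcal M$.*

*Proof.* Run the jump chain in equilibrium under $\pi$. The holding times form a stationary positive sequence with mean $1/\Lambda$, so there is no explosion. By the Palm inversion formula and lack of memory, $\Lambda\lambda^{-1}\pi=\mu$ is invariant for the process. Its expected variation per unit time is at most $2\Lambda\int|x|\,d\pi$, and its drift is $\lambda(x)(\bar K(x)-x)=-x$. Hence $Y_u+\int_0^uY_s\,ds$ is a martingale, which gives (1.1). ∎

The choice $\lambda=1$, $K(x,\cdot)=\mu$ gives a Markov law that we call $P^0$. Thus $\mathcal N\neq\emptyset$, and every centred integrable law other than $\delta_0$ occurs as our $\mu$.

The next lemma repairs a small error in the drift without changing the marginal. A product component is used in a similar way to repair conditional means by Ercan [3, Theorem 1.10].

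**Lemma 2.2.** *There is $c=c(\mu)>0$ with the following properties. Let $\pi,\lambda$ be as in Lemma 2.1, with $\pi\ge\mu/n$ for some $n\ge1$.*

*(i) There is a linear map $z\mapsto\sigma_z$ from $\mathbb R^d$ to signed measures such that $\sigma_z$ has mass $0$ and first moment $z$, and $|\sigma_z|\le(n|z|/c)\,\pi$.*

*(ii) Let $K_0$ be a Markov kernel with $\pi K_0=\pi$, let $0<\alpha<1$, and put*
$$e(x)=x-x/\lambda(x)-(1-\alpha)\bar K_0(x)-\alpha\bar\pi .$$
*If $|e|\le c\alpha/n$, then some Markov kernel $K\ge(1-\alpha)K_0$ satisfies (2.1).*

*Proof.* Take disjoint closed balls $B_0,\dots,B_d$ of positive $\mu$-measure such that any points $b_j\in B_j$ are affinely independent. The equations $\sum t_j=0$, $\sum t_jb_j=z$ have a unique solution, linear in $z$. By compactness, $|t_j|\le C|z|$ with $C$ independent of the $b_j$. Let $b_j$ be the mean of $\pi(\cdot|B_j)$. Then (i) holds with $\sigma_z=\sum t_j\pi(\cdot|B_j)$ and $c=\min_j\mu(B_j)/C$.

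For (ii), set $K(x,\cdot)=(1-\alpha)K_0(x,\cdot)+\alpha\pi+\sigma_{e(x)}$. It has the required mean, and $\alpha\pi+\sigma_{e(x)}\ge0$. Finally $\int e\,d\pi=-\bar\mu/\Lambda=0$, so $\pi K=\pi$ by linearity. ∎

Below, $\mathbb R^d$ is partitioned into dyadic cubes of one generation, of diameter at most $\eta$, and $[x]$ is the cube containing $x$. For $P\in\mathcal M$ and $s>0$, put
$$\Psi_s(P)=\inf_{\varphi\ \mathrm{Borel}}\mathbb E\big[1\wedge|Y_0-\varphi(Y_s)|\big],\qquad \Phi(P)=\mathbb E\Big[1\wedge\sup_{0<u\le1}|\Delta Y_u|\Big].$$

In the next two proofs, the set in which the process lies records part of its history. The same idea separates the two regimes in [2].

**Proposition 2.1.** *Suppose that $\mu$ has no atoms. Every $P\in\mathcal M$ is a limit of Markov laws $P_h\in\mathcal M$ such that $\Psi_s(P_h)\to0$ for each $s>0$. In particular, $\mathcal N=\mathcal M$.*

*Proof.* Let $Y$ have law $P$. For small $h>0$ put
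$$\theta=e^{-h},\qquad\alpha=h^2,\qquad\eta=h^3,\qquad\Lambda=\big(1-(1-\alpha)\theta\big)^{-1},\tag{2.2}$$
so that $h\Lambda\to1$ as $h\to0$. With $m=\lceil h^{-2}\rceil$, define the words
$$V_j=([Y_{(j-m)h}],\dots,[Y_{jh}]).$$
Put $p_v=\mathbb P(V_0=v)$ and $p_{vw}=\mathbb P(V_1=w|V_0=v)$, ignoring words of probability zero.

Since $\mu$ has no atoms, each cube can be split, up to a null set, into Borel sets $A_v$ with $\mu(A_v)=p_v$, indexed by the words ending in that cube. Define
$$K_0(x,\cdot)=\sum_wp_{vw}\,\mu(\cdot|A_w),\qquad x\in A_v.\tag{2.3}$$
Then $\mu K_0=\mu$. For $x\in A_v$, the mean $\bar K_0(x)$ is within $\eta$ of $\mathbb E[Y_h|V_0=v]=\theta\,\mathbb E[Y_0|V_0=v]$. Therefore
$$|\bar K_0(x)-\theta x|\le2\eta.\tag{2.4}$$
In Lemma 2.2 take $\pi=\mu$ and $n=1$. Then $e(x)=(1-\alpha)(\theta x-\bar K_0(x))$, so the lemma applies for small $h$. Let $P_h\in\mathcal M$ be the resulting Markov law.

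Let $(\xi_j)_{j\in\mathbb Z}$ be the stationary $K_0$-chain with marginal $\mu$, and let $N$ be an independent Poisson process of rate $\Lambda$. A process of law $P_h$ can be coupled to equal $\xi_{N_u}$ on $[0,T]$, except with probability at most $\alpha\Lambda T\to0$.

If $p_{vw}>0$, then $w$ is obtained from $v$ by deleting the first letter and appending one. So the word $v$ with $\xi_j\in A_v$ is $([\xi_{j-m}],\dots,[\xi_j])$. Consequently,
$$([\xi_0],\dots,[\xi_m])\overset d=([Y_0],\dots,[Y_{mh}]).\tag{2.5}$$
Since $hN_u\to u$ in probability and $mh\to\infty$, Lemma A.1(i) gives $P_h\to P$.

Finally, let $k=\lfloor s/h\rfloor$. For small $h$, the cube $[\xi_{N_s-k}]$ is a function of $\xi_{N_s}$. Moreover $\xi_{N_s-k}-\xi_0\to0$ in probability, by (2.5) and Lemma A.1(i). Hence $\Psi_s(P_h)\to0$. ∎

**Proposition 2.2.** *Suppose that $S$ is admissible. Every Markov law $P\in\mathcal M$ is a limit of Markov laws $P_h\in\mathcal M$ with $\Phi(P_h)\to0$.*

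*Proof.* We replace the transition from $Y_0$ to $Y_h$ by many short steps, taken rapidly through sets of small measure.

*Step 1: short steps.* Fix $h\in(0,1)$ and put $\theta=e^{-h}$. By (S1) and Lemma A.3, there is a continuous $S$-valued martingale $M$ with $(M_0,M_1)\overset d=(\theta Y_0,Y_h)$. Choose $n\ge2$ such that
$$\mathbb P\Big(\max_{k<n}|M_{(k+1)/n}-M_{k/n}|>h\Big)\le h^2 .$$
Put $\alpha=h^2/n$ and $\ell=(1-(1-\alpha)^n\theta)^{-1}$. Then $\ell\ge1$, and $h\ell\to1$ as $h\to0$. Define
$$U_0=M_0/\theta,\qquad U_k=(1-\alpha)^{n-k}M_{k/n}\quad(1\le k\le n).$$
These variables are centred and $S$-valued, $(U_0,U_n)\overset d=(Y_0,Y_h)$, and
$$(1-\alpha)\,\mathbb E[U_{k+1}|U_0,\dots,U_k]=\big(1-\mathbf 1_{\{k=0\}}/\ell\big)U_k,\qquad 0\le k<n.\tag{2.6}$$
Also $|U_0-M_0|\le h|U_0|$, and $|U_k-M_{k/n}|\le h^2\sup|M|$ for $k\ge1$. Integrability of $\mu$ and Doob's inequality therefore give, for each $\varepsilon>0$,
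$$\mathbb P\Big(\max_{k<n}|U_{k+1}-U_k|>\varepsilon\Big)=o(h).\tag{2.7}$$

*Step 2: a set for each history.* Let $\eta<1$. Put $V_k=([U_0],\dots,[U_k])$ for $k<n$, and $V_n=([U_n])$. For a word $v$ of length $k+1\le n$, put $p_v=\mathbb P(V_k=v)$ and $p_{vw}=\mathbb P(V_{k+1}=w|V_k=v)$, again ignoring null words. Since $U_n\overset d=U_0$, the probability vector $(p_v/n)$ is invariant for $(p_{vw})$.

Call words of length one *slow* and all others *fast*. Let $Q_v$ be the last cube of $v$, and put $\gamma_v=\eta/(2+\sup_{x\in Q_v}|x|)$. We claim that the fast words can be assigned disjoint Borel sets $A_v$, each in the $\eta$-neighbourhood of $Q_v$, such that, with $A$ their union,
$$0<\mu(A_v)\le\gamma_vp_v\quad(v\text{ fast}),\qquad\mu(A\cap Q_v)\le\gamma_vp_v\quad(v\text{ slow}).\tag{2.8}$$

By (S1), a ball centred in $S$ contains uncountably many points of $S$. One of them is not an atom, so the ball contains balls of arbitrarily small positive measure. Enumerate the fast words as $v_1,v_2,\dots$. Each $Q_{v_j}$ meets $S$, so we can successively choose balls $O_j$ of positive measure in its $\eta$-neighbourhood such that

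* $\mu(O_j)\le\gamma_{v_j}p_{v_j}$, and $\mu(O_j)\le\mu(O_{j-1})/3$ for $j>1$;
* $\mu(O_j)\le2^{-j}\gamma_vp_v$ for the finitely many slow $v$ whose cubes meet that neighbourhood.

The sets $A_{v_j}=O_j\setminus\bigcup_{i>j}O_i$ have measure at least $\mu(O_j)/2$ and prove the claim.

For slow $v$, put $A_v=Q_v\setminus A$. All the $A_v$ together partition $\mathbb R^d$ up to a null set, and $\mu(A)\le\eta$.

*Step 3: the process.* Define $K_0$ by (2.3), and put
$$\pi=\frac1n\sum_vp_v\,\mu(\cdot|A_v),\qquad\Lambda=n\ell .$$
Then $\pi K_0=\pi$, $\pi\ge\mu/n$, and $\lambda=\ell p_v/\mu(A_v)$ on $A_v$.

On $\{V_k=v\}$, every point of $A_v$ is within $2\eta$ of $U_k$. Thus $\pi$ has a first moment and $|\bar\pi|\le2\eta$. By (2.6) and (2.8) respectively,
$$\big|(1-\alpha)\bar K_0(x)-(1-\mathbf 1_{A^c}(x)/\ell)\,x\big|\le4\eta,\qquad |x|\,\big|1/\lambda(x)-\mathbf 1_{A^c}(x)/\ell\big|\le\eta .$$
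Hence $|e|\le7\eta$ in Lemma 2.2. For $\eta\le c\alpha/(7n)$ we obtain a Markov law $P_{h,\eta}\in\mathcal M$.

*Step 4: convergence.* Let $\widetilde Y$ be the $(\lambda,K_0)$-process started from $\sum_{v\text{ slow}}p_v\mu(\cdot|A_v)$. This initial law is within $\eta$ of $\mu$ in total variation. The jump chain runs in cycles of $n$ steps, and the words visited in each cycle have the law of $(V_0,\dots,V_n)$. If $\xi_j$ is the position after $j$ cycles, then $([\xi_j])$ is a stationary Markov chain with transition probabilities $\mathbb P(Y_h\in Q'|Y_0\in Q)$.

Keep $h$ fixed and let $\eta\to0$. Let $\Pi$ be conditional expectation in $L^2(\mu)$ given the cubes, and let $Hf(x)=\mathbb E[f(Y_h)|Y_0=x]$. For bounded Lipschitz functions $f_j$,
$$\mathbb E\prod_{j=0}^Jf_j(\xi_j)=\int\Pi f_0\cdot\Pi H\big(\Pi f_1\cdot\Pi H(\cdots\Pi f_J)\big)\,d\mu+O(\eta).$$
Since $\Pi\to I$ strongly and $Y$ is Markov, $(\xi_j)$ converges in law to $(Y_{jh})$.

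The holding time at $\xi_j$ is $E_j/\lambda(\xi_j)$, where the $E_j$ are independent standard exponentials, independent of the jump chain. Its $L^1$ distance from $E_j/\ell$ is $\mu(A)/\ell\le\eta$. The expected duration of the rest of the cycle is also $\mu(A)/\ell$. Therefore $\widetilde Y$ converges to $(Y_{hN_u})_{u\ge0}$, where $N$ is an independent Poisson process of rate $\ell$. As $h\to0$, this process converges to $Y$.

Fix $T\ge1$ and let $J=\lceil2T/h\rceil$. A process of law $P_{h,\eta}$ can be coupled to agree with $\widetilde Y$ for $J$ cycles, except with probability at most $\eta+Jn\alpha=\eta+O(h)$. As $\eta\to0$ and then $h\to0$, these cycles cover $[0,T]$ with probability tending to one. By (2.7), they contain a jump larger than $\varepsilon+4\eta$ with probability at most $J\,o(h)=o(1)$.

Thus $P_{h,\eta}\to P$ and $\Phi(P_{h,\eta})\to0$ in the iterated limit. As $\mathcal M$ is metrisable, a sufficiently small $\eta=\eta(h)$ gives the result. ∎

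**Theorem 2.1.** *Let $Z$ be a non-zero $\kappa$-self-similar martingale in $\mathbb R^d$ such that the support of $Z_1$ is admissible, for instance convex. Then there are continuum many continuous $\kappa$-self-similar Markov martingales with the marginals of $Z$. The laws of their Lamperti transforms form a dense $G_\delta$ subset of $\mathcal N$.*

*If $Z$ is Markov, or if the law of $Z_1$ has no atoms, then $Z$ is a limit of such martingales.*

*Proof.* Since paths are càdlàg,
$$\Phi(P)=\lim_{k\to\infty}\mathbb E\Big[1\wedge\max_{0\le j<k}|Y_{(j+1)/k}-Y_{j/k}|\Big].$$
So $\Phi$ is a pointwise limit of continuous functions. By Proposition 2.2 and Lemma A.2, $\{\Phi=0\}$ is a dense $G_\delta$ in $\mathcal N$. By stationarity, it is the set of continuous laws in $\mathcal N$.

For $g\in C_0(\mathbb R^d)$ and $s>0$, put
$$\Theta_{g,s}(P)=\big\|\mathbb E[g(Y_s)|\mathcal F_0]\big\|_2^2-\big\|\mathbb E[g(Y_s)|Y_0]\big\|_2^2\ge0 .$$
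Each term is the supremum of $\mathbb E[2g(Y_s)G-G^2]$ over bounded continuous functions $G$ of finitely many of the conditioning variables. Each is therefore bounded and lower semicontinuous in $P$, and so is a pointwise limit of continuous functions. Since $\Theta_{g,s}$ vanishes on Markov laws, Lemma A.2 shows that $\{\Theta_{g,s}=0\}$ is a dense $G_\delta$ in $\mathcal N$.

Intersect these sets over rational $s$ and over $g$ in a countable dense set. By stochastic continuity and stationarity, the intersection is the set of Markov laws. By Baire's theorem, the continuous Markov laws form a dense $G_\delta$ in $\mathcal N$.

Let $Y$ have one of these laws, and let $N$ be an independent Poisson process of rate $(1-e^{-h})^{-1}$. By Lemma 2.1, $(Y_{hN_u})$ defines a Markov law in $\mathcal M$; this is the Poisson case of the scheme of [4]. It is discontinuous and converges to $Y$ as $h\to0$. So no point of our dense $G_\delta$ is isolated in $\mathcal N$, and hence none is isolated in the $G_\delta$ itself. A non-empty Polish space without isolated points has the cardinality of the continuum.

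The last assertion follows from the definition of $\mathcal N$ and Proposition 2.1. ∎

**Remark 2.1.** "Markov" cannot be replaced by "strong Markov" in Theorem 2.1, because for $d=1$ only one continuous mimic is strong Markov [12]. We do not settle which laws are limits of continuous strong Markov mimics when $d\ge2$.

## 3. Properties

A process is *backward deterministic* if, for all $s<t$, its value at time $s$ is almost surely a Borel function of its value at time $t$. Such a process is Markov. The notion is due to Nutz, Wang and Zhang [14], who proved existence in discrete time and density among one-step martingales on the line; see [3] for one-step results in $\mathbb R^d$. In our continuous-time setting the property is typical.

**Proposition 3.1.** *If $\mu$ has no atoms, the backward deterministic laws form a dense $G_\delta$ in $\mathcal M$. If, in addition, $S$ is admissible, so do the continuous backward deterministic laws.*

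*Proof.* By Lusin's theorem, the infimum defining $\Psi_s$ can be restricted to bounded continuous $\varphi$. Hence $\{\Psi_s<\varepsilon\}$ is open, and it is dense by Proposition 2.1. Now $\Psi_s=0$ means that $Y_0$ is almost surely a function of $Y_s$. If this holds for rational $s$, then $Y$ is backward deterministic, by stationarity and stochastic continuity. Apply Baire's theorem and Theorem 2.1. ∎

We now show that the hypotheses of Section 2 are necessary.

**Proposition 3.2.** *We have $\mathcal N=\mathcal M$ if and only if $\mu$ has no atoms or $S$ is affinely independent. In the latter case $\mathcal M=\{P^0\}$.*

*Proof.* If $S$ is affinely independent, every function $f$ on $S$ is affine. Then (1.1) determines $\mathbb E[f(Y_{u+h})|\mathcal F_u]$, and hence the law of $Y$.

By Proposition 2.1, it remains to treat the case where $\mu$ has an atom $a$ and $S$ has at least $d+2$ points. There is then a function $g$ with
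$$|g|\le\tfrac12,\qquad\int g\,d\mu=0,\qquad\int xg(x)\,\mu(dx)=0,\qquad\int g^2d\mu>0 .$$
Put $f=\mathbf 1_{\{a\}}-\mu\{a\}$, so that $f(a)>0$. Lemma 2.1 with $\lambda=1$ and $K(x,dy)=(1+f(x)g(y))\mu(dy)$ gives a Markov law $P^1\in\mathcal M$.

Let $G=g(Y_s)$. The values of $\mathbb E[G|Y_0=a]$ under $P^1$ and $P^0$ differ by $sf(a)\int g^2d\mu+O(s^2)$. Fix $s>0$ for which they are different.

Let $F=\mathbf 1_{\{Y_{-t-s}=a\}}g(Y_{-t})$. Both jump kernels dominate $\mu/2$, so under both laws $\mathbb P(Y_0=a|\mathcal F_{-t})\to\mu\{a\}$ uniformly as $t\to\infty$. Hence
$$\mathbb E[F|Y_0=a]\to\mu\{a\}\,\mathbb E[G|Y_0=a].$$
For large $t$, the conditional means of $F$ therefore differ as well.

The covariance of $F$ and $G$ given $Y_0=a$ vanishes for Markov laws. By Lemma A.1(iii), it vanishes on $\mathcal N$. Under $(P^0+P^1)/2\in\mathcal M$ it is one quarter of the product of the two differences, which is not zero. ∎

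**Proposition 3.3.** *If every Markov law in $\mathcal M$ is a limit of continuous laws in $\mathcal M$, then $S$ is admissible.*

*Proof.* Suppose that (S1) fails. For some $x_0\in S$, the Lipschitz function $D(t)=\operatorname{dist}(e^{-t}x_0,S)^2$ has $D'(t)>0$ at some $t>0$. Let $x\in S$ be a point nearest to $z=e^{-t}x_0$, and put $b=z-x$. Since $D(t+s)\le|e^{-s}z-x|^2$, with equality at $s=0$, we have $D'(t)=-2\langle b,z\rangle$. Together with the choice of $x$, this gives
$$\langle b,x\rangle<0,\qquad2\langle b,y-x\rangle\le|y-x|^2\quad(y\in S).\tag{3.1}$$

For $r>0$ let $g(y)=2r|y-x|-r^2/2$. Define
$$G(y)=\begin{cases}\max\{g(y),\,2\langle b,y-x\rangle\},&|y-x|<r,\\ g(y),&|y-x|\ge r.\end{cases}$$
By (3.1), $g$ is strictly the larger term on the compact set $S\cap\{|y-x|=r\}$. Thus $G$ is locally convex on a uniform neighbourhood of $S$. Convolve it with a symmetric smooth kernel of sufficiently small support. The new $G$ equals $2\langle b,y-x\rangle$ near $x$. On $S$ it has bounded gradient and non-negative Hessian, and $|G(y)|\le2r|y-x|+2r^2$.

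Under a continuous law in $\mathcal M$ the path stays in $S$. By Itô's formula,
$$L_u=G(Y_u)-G(Y_0)+\int_0^u\langle Y_s,\nabla G(Y_s)\rangle\,ds$$
is a local submartingale. It is a true submartingale, because the values of $Y$ at stopping times in $[0,u]$ are uniformly integrable. So $\mathbb E[\mathbf 1_B(Y_0)L_u]\ge0$ for all Borel $B$.

By the hypothesis and Lemma A.1(iii), this inequality also holds under $P^0$. Dividing by $u$ and letting $u\to0$, we get
$$\int G\,d\mu-G(y)+\langle y,\nabla G(y)\rangle\ge0$$
for $\mu$-almost every $y$, and so for all $y\in S$. At $y=x$ this reads $\int G\,d\mu+2\langle b,x\rangle\ge0$. Letting $r\to0$ contradicts (3.1). Hence (S1) holds.

For (S2), let $\nu=\sum p_i\delta_{b_i}$ be finitely supported in $S$ with mean $x\in S$. For $R>1$ and $0<r\le1/R$, let $\nu'=\sum p_i\mu(\cdot|B(b_i,r))$. It has a bounded density $\rho$ of bounded support with respect to $\mu$. As in Step 2 of Proposition 2.2, there is $A\subset B(x,r)$ of arbitrarily small positive measure. Let $a$ be the mean of $\mu(\cdot|A)$. With $\sigma$ from Lemma 2.2 for $\pi=\mu$, define
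$$e(y)=R\mathbf 1_A(y)(y-\bar\nu')+R\mu(A)\rho(y)(y-a),$$
$$q(y,\cdot)=\mu+\sigma_{e(y)}+R\mathbf 1_A(y)\,\nu'+R\rho(y)\,\mu(A\cap\cdot).$$
Choose $r$, and then $\mu(A)$, so small that $|e|\le c$ and $R\mu(A)\rho\le1$. Then $q\ge0$.

Let $\lambda(y)$ be the total mass of $q(y,\cdot)$. Since $\int e\,d\mu=0$, we have $\mu q=\lambda\mu$. Also $\int(z-y)\,q(y,dz)=-y$. By Lemma 2.1, the $(\lambda,q/\lambda)$-process has a Markov law $P_R\in\mathcal M$.

Put $\tau=R^{-1/2}$, and let $\mathcal I$ be the set in Lemma A.3. Under a continuous law in $\mathcal M$, conditionally on $Y_0\in A$, the process $(e^{u-\tau}Y_u)_{0\le u\le\tau}$ is a continuous martingale. It stays in $S$ by (S1). So the conditional law of $(e^{-\tau}Y_0,Y_\tau)$ belongs to $\mathcal I$. By the hypothesis, Lemma A.1(iii) and the closedness of $\mathcal I$, the same is true under $P_R$.

Now let $R\to\infty$. From $A$, the process jumps at rate $R$ to a point of law $\nu'$, and $\nu'(A)\le1/R$. All other jumps occur at total rate at most $2$. Hence the conditional law above tends weakly to $\delta_x\otimes\nu$. Jumps landing outside a fixed large ball have intensity at most $2\mu$, so the first moments converge too. Thus $\delta_x\otimes\nu\in\mathcal I$, which is (S2). ∎

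**Theorem 3.1.** *Consider the $\kappa$-self-similar martingales with the marginals of $Z$.*

*(a) The continuous Markov ones are dense among the Markov ones if and only if $S$ is admissible.*

*(b) The continuous Markov ones are dense among all of them if and only if $S$ is admissible and $\mu$ has no atoms.*

*Proof.* Combine Theorem 2.1 with Propositions 3.2 and 3.3. An admissible $S$ contains a segment, so it is not affinely independent. ∎

## 4. Examples

### 4.1. Convex supports

Theorem 3.1(b) applies to Brownian motion in $\mathbb R^d$. In particular, there are continuous self-similar martingales with Brownian marginals, arbitrarily close to Brownian motion, whose present value determines their past.

It also applies to the Gaussian, squared Bessel and stable martingales of [4, Section 4], since their marginals are atomless with interval support. The same holds for the Hermite martingales $H_n(B_t,t)$. These are not Markov for $n\ge3$, and so fall outside the main theorem of [4].

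Theorem 2.1 also covers singular laws. For example, every centred integrable law on $\mathbb Q^d$ that charges each point is the time-1 marginal of continuum many continuous $\kappa$-self-similar Markov martingales.

### 4.2. A non-convex admissible support

Let $S\subset\mathbb R^2$ consist of three rays from $0$ at angles of $120^\circ$. Condition (S1) is clear. In (S2) we may assume that $F$ is affinely independent and that $x$ is in the relative interior of its convex hull. If $F$ lies on one ray, we are in the convex case.

Otherwise $F$ has one non-zero point on each ray, since non-zero points on only two rays would put $x$ outside $S$. Walsh's Brownian motion with equal weights is a planar martingale. Start it at $x$, stop it on $F$, and compress time to $[0,1]$. This proves (S2), so admissibility cannot be replaced by convexity in Theorem 3.1.

### 4.3. Extension to martingales that are not self-similar

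For the approximation, it is enough that the marginals be self-similar.

**Theorem 4.1.** *Suppose that $\mu$ has no atoms and $S$ is admissible. Every martingale with the marginals of $Z$ is a limit of continuous, backward deterministic (hence Markov) martingales with those marginals. In particular, this holds for every martingale with Brownian marginals.*

*Proof.* Let $Y$ satisfy (1.1). After a shift of time, it suffices to approximate $Y$ on $[0,T]$. Let $\mathcal C$ be the set of continuous backward deterministic laws in $\mathcal M$, which is dense by Proposition 3.1.

We construct $Y'$ by running finitely many laws from $\mathcal C$ in succession, each from the position reached by the previous one. Any such process satisfies (1.1) and is continuous and backward deterministic. Before time $0$ and after the last step below, use any law in $\mathcal C$.

Take the parameters (2.2) and put $\varepsilon=h^3$. Let $N_j$ be the partial sums of independent Bernoulli$(\Lambda\varepsilon)$ variables, independent of $Y$. Put
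$$W_j=\big(N_0,\dots,N_j;\ [Y_0],[Y_h],\dots,[Y_{hN_j}]\big).$$
We inductively define $Y'$ up to time $j\varepsilon$, together with a Borel map $w_j$. Under $\mu$ this map will have the law of $W_j$, and the last cube of $w_j(x)$ will be $[x]$. Start with $w_0(x)=(0;[x])$.

Given $w_j$, define
$$K_0(x,\cdot)=\sum_Q\mathbb P\big(Y_{h(N_j+1)}\in Q\,\big|\,W_j=w_j(x)\big)\,\mu(\cdot|Q).$$
This kernel preserves $\mu$ and satisfies (2.4), so Lemmas 2.1 and 2.2 give a law in $\mathcal M$. For a process $Y''$ with this law, the total variation distance between the laws of
$$\big(w_j(Y''_0),[Y''_\varepsilon]\big)\qquad\text{and}\qquad\big(W_j,[Y_{hN_{j+1}}]\big)$$
is $O(\Lambda^2\varepsilon^2+\alpha\Lambda\varepsilon)=O(h^4)$, uniformly in $j$. These pairs take countably many values, so by Lemma A.1(iii) some law in $\mathcal C$ satisfies a bound of the same order. Run that law on $[j\varepsilon,(j+1)\varepsilon]$.

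The second components of the two pairs have the same law. A maximal coupling given that component yields a copy of $W_{j+1}$ whose last cube is $[Y'_{(j+1)\varepsilon}]$ and which extends $w_j(Y'_{j\varepsilon})$ except with probability $O(h^4)$. By backward determinism, $(w_j(Y'_{j\varepsilon}),[Y'_{(j+1)\varepsilon}])$ is a countably valued function of the atomless variable $Y'_{(j+1)\varepsilon}$. Splitting its level sets, we can realise the copy as $w_{j+1}(Y'_{(j+1)\varepsilon})$. This completes the induction.

After $J=\lceil T/\varepsilon\rceil$ steps, the law of $([Y'_{j\varepsilon}])_{j\le J}$ is within $O(h)$ in total variation of that of $([Y_{hN_j}])_{j\le J}$. Since $hN_{\lfloor u/\varepsilon\rfloor}\to u$ in probability, Lemma A.1(i) gives $Y'\to Y$ on $[0,T]$. ∎

The conclusion fails for general marginals.

**Proposition 4.1.** *There is a continuous real martingale whose marginals are all atomless with interval support, and which is not a limit of Markov martingales with the same marginals.*

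*Proof.* Cut $[-1,1]$ into $2^n$ equal intervals, and let $m_n(x)$ be the midpoint of the one containing $x$. Put $s_n=2^{n+1}(m_{n+1}-m_n)\in\{\pm1\}$ and $r_n=4^{-n}/1000$.

Consider martingale pairs $(U,V)$ with $V$ uniform on $[-1,1]$. If $U\overset d=m_n(V)$, then
$$\mathbb E(V-U)^2=\mathbb EV^2-\mathbb EU^2=\mathbb E(V-m_n(V))^2 .$$
As $m_n(V)$ is the midpoint nearest to $V$, this forces $U=m_n(V)$. By compactness, the law of $m_n(V)$ has a weak neighbourhood $\mathcal U_n$ such that $\mathbb E|U-m_n(V)|\le r_n$ for all such pairs with the law of $U$ in $\mathcal U_n$.

For a Brownian motion $B$, put $V=\sum_{k\ge1}2^{-k}\operatorname{sign}(B_k-B_{k-1})$ and $L_u=\mathbb E[V|\mathcal F_u^B]$. Then $L_n=m_n(V)$, and $L_u$ is atomless for non-integer $u$. Let $\zeta$, $\zeta'$ and a Brownian motion $B'$ be independent of each other and of $B$. Take $\zeta$ uniform on $(0,1)$ and $\zeta'$ with a positive density on $(0,\infty)$. Put
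$$\tau_u=\max\{u+\beta(u)\zeta,\ \zeta'\},$$
where $\beta$ is positive and $\frac12$-Lipschitz. By making the values $\beta(n)$ and the tails of $\zeta'$ sufficiently small, we ensure that the law of $L_{\tau_n}$ lies in $\mathcal U_n$ for all $n\ge0$. Define
$$M_t=L_{\tau_{t/(1-t)}}\quad(0\le t<1),\qquad M_t=V+\mathbf 1_{\{M_0>0\}}B'_{t-1}\quad(t\ge1).$$
This is a continuous martingale with atomless marginals. Their support is $[-1,1]$ for $t\le1$, because each $\tau_u$ is unbounded, and $\mathbb R$ for $t>1$.

Let $X$ mimic $M$, and put $t_n=n/(n+1)$ and $I=\mathbf 1_{\{X_0>0\}}$. Then $\mathbb E|X_{t_n}-m_n(X_1)|\le r_n$, and so $\mathbb P(m_n(X_{t_n})\ne m_n(X_1))\le2^nr_n$. For $|\varphi|\le1$, the martingale property gives $\mathbb E[I\varphi(m_n(X_{t_n}))(X_{t_{n+1}}-X_{t_n})]=0$. Hence
$$\big|\mathbb E[I\varphi(m_n(X_1))s_n(X_1)]\big|\le2^{n+1}r_n+2^{n+1}(r_n+r_{n+1})\le2^{n+3}r_n .$$

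A function with $|g|\le1$ has a Haar expansion $g=\mathbb Eg(V)+\sum_{n\ge0}\varphi_n(m_n)s_n$ with $|\varphi_n|\le1$. Summing over $n$ gives $|\operatorname{Cov}(I,g(X_1))|\le0.016$. If $X$ is Markov, it follows that
$$|\operatorname{Cov}(I,\mathbf 1_{\{|X_t|>1\}})|\le0.016\qquad(t\ge1).$$
This bound passes to limits with the same marginals. For $M$, however, the covariance tends to $1/4$ as $t\to\infty$. ∎

## Appendix

**Lemma A.1.** *(i) As $h\downarrow0$, $\mathbb E|Y_{u+h}-Y_u|\to0$ uniformly in $u$ and in all $Y$ satisfying (1.1).*

*(ii) $\mathcal M$ is convex, compact and metrisable.*

*(iii) The map $P\mapsto\mathbb E\prod_{i=1}^kf_i(Y_{u_i})$ is continuous on $\mathcal M$ if one $f_i$ is $\mu$-integrable and the others are bounded Borel functions.*

*Proof.* Let $\phi(x)=\sqrt{1+|x|^2}$ and $D(x,y)=\phi(y)-\phi(x)-\langle\nabla\phi(x),y-x\rangle\ge0$. By (1.1),
$$\mathbb E\,D(e^{-h}Y_u,Y_{u+h})=\int\big(\phi(x)-\phi(e^{-h}x)\big)\,d\mu\le h\int|x|\,d\mu .$$
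By strict convexity, $D$ is bounded away from zero on compact sets that miss the diagonal. This gives uniform convergence in probability. The fixed marginal gives uniform integrability, and (i) follows.

Convexity is immediate. The restrictions of the laws in $\mathcal M$ to rational times are tight. Any limit is stationary and satisfies (1.1) at rational times, by uniform integrability. By (i), it extends to an $L^1$-continuous stationary process satisfying (1.1), which has a càdlàg version. Again by (i), convergence at rational times implies convergence at all times. This proves (ii).

For (iii), truncate the integrable factor and then approximate each factor in $L^1(\mu)$ by continuous functions with the same bound. The errors are uniform in $P$. ∎

**Lemma A.2.** *Let $F\ge0$ be a finite pointwise limit of continuous functions $F_m$ on a compact metric space. If $\{F<\varepsilon\}$ is dense for each $\varepsilon>0$, then $\{F=0\}$ is a dense $G_\delta$.*

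*Proof.* We have $\{F=0\}=\bigcap_k\bigcup_{m\ge k}\{|F_m|<1/k\}$, which is a $G_\delta$. By Baire's theorem on pointwise limits, the continuity points of $F$ are dense. The hypothesis forces $F=0$ at each of them. ∎

Recall that convergence in $W_1$ means weak convergence together with convergence of the first absolute moments.

**Lemma A.3.** *Let $\mathcal I$ be the set of laws of $(M_0,M_1)$, where $M$ is a continuous $S$-valued martingale on $[0,1]$. Then $\mathcal I$ is convex and $W_1$-closed. Under (S2), it contains the law of every $S$-valued martingale pair.*

*Proof.* Convexity follows by mixing. Suppose that the laws of $(M^n_0,M^n_1)$ converge in $W_1$. Time-change $M^n$ by the inverse of $r\mapsto r+\operatorname{tr}\langle M^n\rangle_r$, and keep the resulting martingale $L^n$ constant after $T_n=1+\operatorname{tr}\langle M^n\rangle_1$.

Since $\operatorname{tr}\langle L^n\rangle$ is 1-Lipschitz, the $L^n$ are tight in $C([0,\infty),\mathbb R^d)$. The $T_n$ are tight too, because stopping and Doob's inequality give
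$$\mathbb P(T_n>1+a)\le \mathbb E|M^n_1-M^n_0|/b+b^2/a\qquad(a,b>0).$$
In a subsequential limit $(L,T,\xi)$ of $(L^n,T_n,M^n_1)$, the process $L$ is continuous, $S$-valued and equal to $\xi$ after $T$. The variables $L^n_s$ are conditional expectations of the uniformly integrable $M^n_1$, so $L$ is a uniformly integrable martingale. Setting $M_r=L_{r/(1-r)}$ and $M_1=\xi$ proves closedness.

Assume (S2), and let $\nu$ be a law on $S$ with mean $x\in S$. If its support is affinely independent, then $\nu$ is the only law on that support with mean $x$, so $\delta_x\otimes\nu\in\mathcal I$. Every finitely supported $\nu$ with mean $x$ is a convex combination of such laws.

A general $\nu$ is a $W_1$-limit of finitely supported laws on $S$ with mean $x$. To see this, partition $S$ into finitely many cells, one of small mass and the rest of small diameter. On each cell, replace $\nu$ by a finitely supported measure with the same integrals of $1$, $y$ and $|y|$. This is possible because the mean of a random vector lies in the convex hull of any set carrying its law. Thus $\delta_x\otimes\nu\in\mathcal I$ in all cases.

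Finally, let a martingale pair have conditional laws $\nu_x$, and let $x_1,x_2,\dots$ be independent samples of its first coordinate. By the law of large numbers, the measures $n^{-1}\sum_{i\le n}\delta_{x_i}\otimes\nu_{x_i}\in\mathcal I$ converge almost surely in $W_1$ to the law of the pair. ∎
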